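\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Factorizations of $k$-Nonnegative Matrices by a Corner Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NE}{\mathrm{ne}}
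\newcommand{\SW}{\mathrm{sw}}

\begin{document}
\begin{abstract}
Call a matrix \emph{$k$-nonnegative} if it has no negative minor of order at most $k$. Chepuri, Kulkarni, Suk and Tang found generators, relations and Bruhat-like cell decompositions for two semigroups of $n\times n$ matrices: the invertible $(n-1)$-nonnegative ones and the unitriangular $(n-2)$-nonnegative ones. We give a short proof of these results. Adding a large number to two corner entries reduces the problem to the totally nonnegative case and yields a direct product decomposition, from which the cells can be read off. We also correct the description of the boundary of the new unitriangular generator, which omits cells when $n\geq5$.
\end{abstract}
\maketitle

\section{Introduction}

A real matrix is \emph{totally nonnegative} (TNN) if none of its minors is negative, and \emph{$k$-nonnegative} if this is required only of minors of order at most $k$. By the Cauchy--Binet formula, both properties pass to products. The invertible TNN matrices are generated by Chevalley generators and positive diagonal matrices. Sorting them by their factorizations gives cells whose closures are governed by the Bruhat order \cite{Lusztig,BFZ,FZ}.

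Chepuri, Kulkarni, Suk and Tang \cite{CKST} extended this picture to invertible $(n-1)$-nonnegative and to unitriangular $(n-2)$-nonnegative $n\times n$ matrices; see also the report \cite{REU}. Their main result is that each semigroup needs one new family of generators, called $K$ and $T$ respectively, and is partitioned into cells indexed by words modulo explicit relations. The parametrizations of the cells are homeomorphisms, closure corresponds to taking subwords, and the unitriangular cells form a CW-complex. We know of no other proof. Matrices whose only negative minor is the determinant have also been studied as sign regular matrices. Huang \cite{Huang} gives a test and a bidiagonal factorization for them, and Adm and Garloff \cite{AG} treat their recognition and the perturbation of an entry.

We prove the main result of \cite{CKST} as Theorems~\ref{thm:mainK} and~\ref{thm:mainT}. The starting point is the familiar fact that increasing the first or last diagonal entry preserves nonnegativity of minors (cf.\ \cite[\S9.5]{FJ}). If the determinant is the only negative minor, increasing both entries far enough gives a TNN matrix. This \emph{corner shift} commutes with left multiplication by all but two of the Chevalley generators. We can therefore shift, factor classically, and shift back. The outcome is one homeomorphism with a direct product (Theorem~\ref{thm:product}), which gives generation, disjointness and parametrization for both semigroups, and the closures for the first. For the second, subtracting a scalar matrix parametrizes the closure of the $T$-family by a polyhedral cone (Proposition~\ref{prop:cone}). This gives the closures and the CW-structure together.

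These two steps replace the theory of $k$-irreducible matrices, the explicit parameter formulas for the relations, the description of Bruhat cells by minors, and the case analysis of subwords in \cite{CKST}. We use no result of that paper. The generators, the relations, the standard words and the way of rewriting words with the relations are all due to its authors.

Two points in the unitriangular statement need amending. First, the list of subwords of $T$ in \cite{CKST} is too short for $n\geq5$, and the closure theorem is false with that list (Remark~\ref{rem:missing}). We prove it with the complete list. Second, a finite CW-complex is compact, so the CW-structure must be understood on the link of the identity, as it is in the TNN case \cite{Hersh}. Our comments and numbering refer to the October 2017 version of \cite{CKST}. As in the arguments there, $k\geq2$ throughout.

Section~\ref{sec:prelim} collects the classical theory and three elementary lemmas. Section~\ref{sec:fact} proves the product decompositions and the relations. Section~\ref{sec:cells} deduces the statements about cells.

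\section{Preliminaries}\label{sec:prelim}
\subsection{Background}

We write $M_{R,S}$ for the submatrix of $M$ with rows $R$ and columns $S$, and $M_R$ for $M_{R,R}$. The determinant is $|M|$; for the empty matrix it is $1$. With $E_{ij}$ the matrix units, the \emph{Chevalley generators} are $e_i(t)=I+tE_{i,i+1}$ and $f_i(t)=I+tE_{i+1,i}$ for $t>0$. Let $H$ be the group of positive diagonal matrices.

In a word, the letter $i$ stands for $e_i(t)$ and $\bar i$ for $f_i(t)$, each occurrence having its own positive parameter. Multiplying gives the \emph{product map} of the word. The \emph{classical moves} are the following, together with the barred versions of the first two:
\begin{itemize}
\item braid moves $ij\leftrightarrow ji$ for $|i-j|>1$, and $iji\leftrightarrow jij$ for $|i-j|=1$;
\item contractions $ii\to i$;
\item mixed moves $i\bar j\leftrightarrow\bar j i$.
\end{itemize}
A permutation used as a word means a fixed reduced word for it in the adjacent transpositions $s_i$.

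\begin{theorem}[Loewner--Whitney; \cite{Lusztig,BFZ,FZ}]\label{thm:classical}\hfill
\begin{enumerate}
\item A braid move changes the product map by a homeomorphism of the parameters. So does a mixed move, up to a continuously varying factor in $H$. A contraction preserves the image. Braid moves and contractions take any unbarred word to a reduced word, and braid moves connect all reduced words of a permutation.
\item The product map of a reduced word for $w\in S_n$ is a homeomorphism onto a set $U(w)$. These sets partition the upper unitriangular TNN matrices, and $\overline{U(w)}=\bigcup_{v\leq w}U(v)$, where $\leq$ is the Bruhat (subword) order. Barred words give lower unitriangular sets $L(w)$ with the same properties.
\item The sets $U(u)L(v)H$ partition the invertible TNN matrices. Each is parametrized homeomorphically by any shuffle of reduced words $u$ and $\bar v$, followed by a factor in $H$. Its closure in $GL_n(\R)$ is the union of the sets indexed by $u'\leq u$, $v'\leq v$.
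\end{enumerate}
\end{theorem}

By (c) and Cauchy--Binet, an invertible TNN matrix has positive principal minors. We also use the Desnanot--Jacobi identity. If superscripts and subscripts list the rows and columns deleted to form a minor, it reads
\begin{equation}\label{eq:DJ}
|M|\,M^{ii'}_{jj'}=M^i_jM^{i'}_{j'}-M^i_{j'}M^{i'}_j\qquad(i<i',\ j<j').
\end{equation}

\subsection{Equivalent Conditions and Tridiagonal Matrices}

For an $m\times m$ matrix $M$ with $m\geq3$, put
\[
M^\NE=M_{[1,m-1],[2,m]},\quad M^\SW=M_{[2,m],[1,m-1]},\quad p(M)=|M_{[1,m-1]}|,\quad q(M)=|M_{[2,m]}|.
\]
A special case of \eqref{eq:DJ} is
\begin{equation}\label{eq:corners}
|M|\,|M_{[2,m-1]}|=p(M)q(M)-|M^\NE|\,|M^\SW|.
\end{equation}

\begin{definition}
Let $\cS$ be the set of $(m-1)$-nonnegative $m\times m$ matrices $M$, singular or not, with $|M^\NE|>0$ and $|M^\SW|>0$. Let $\cJ$ be the set of its tridiagonal members.
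\end{definition}

\begin{lemma}\label{lem:negative}
Every $(m-1)$-nonnegative $m\times m$ matrix $M$ with $|M|<0$ lies in $\cS$.
\end{lemma}
\begin{proof}
Suppose $|M^\SW|=M^1_m=0$. Since $M$ is invertible, there are $j<m$ and $i>1$ with $M^1_j>0$ and $M^i_m>0$. Then \eqref{eq:DJ} gives $0\geq|M|\,M^{1i}_{jm}=M^1_jM^i_m>0$, a contradiction. For $M^\NE$, transpose.
\end{proof}

Call a tridiagonal matrix \emph{strict} if its subdiagonal and superdiagonal entries are positive. Thus $\cJ$ consists of the strict tridiagonal $(m-1)$-nonnegative matrices. A strict tridiagonal matrix is conjugate under $H$ to a symmetric one. We call it \emph{(semi)definite} if that symmetric matrix is positive (semi)definite. The next two lemmas are standard facts about such matrices (cf.\ \cite{GK}).

\begin{lemma}\label{lem:tri}
Let $J$ be strict tridiagonal.
\begin{enumerate}
\item Let $J'$ be $J$ without its first row and column, or without its last. Then $J$ is semidefinite if and only if $J'$ is definite and $|J|\geq0$.
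\item If $J$ is $m\times m$, the following are equivalent: $J\in\cJ$; both $J_{[1,m-1]}$ and $J_{[2,m]}$ are semidefinite; $J_{[2,m-1]}$ is definite and $p(J),q(J)\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $J$ symmetric.

(a) If $J'$ is definite, then $J$ is semidefinite exactly when the Schur complement $|J|/|J'|$ is nonnegative. If $J$ is semidefinite and $J'y=0$, extend $y$ by a zero to a vector $x$. Then $x^TJx=0$, so $Jx=0$. This is a three-term recurrence that determines $x$ from either of its end entries, so $x=0$.

(b) A square submatrix of $J$ of size at least two is block triangular unless it is $J_R$ for an interval $R$. So every minor is a product of off-diagonal entries and minors $|J_R|$ of no larger order. This gives the first equivalence, and (a) gives the second.
\end{proof}

Call a matrix \emph{normalized} if it has ones on the subdiagonal and zeros below it. For $a,b\in\R^{r-1}$, let $D(a,b)$ be the normalized tridiagonal $r\times r$ matrix with
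\[
D_{ii}=a_i+b_{i-1},\qquad D_{i,i+1}=a_ib_i\qquad(b_0=a_r=0).
\]
Expanding along the last or the first row gives, by induction,
\begin{equation}\label{eq:Dminors}
|D_{[1,i]}|=a_1\cdots a_i,\qquad |D_{[i+1,r]}|=b_i\cdots b_{r-1}.
\end{equation}

\begin{lemma}\label{lem:D}
The map $D$ is a homeomorphism from $\R_{>0}^{2r-2}$ onto the set of normalized strict tridiagonal $r\times r$ matrices that are singular and semidefinite.
\end{lemma}
\begin{proof}
The image lies in this set by \eqref{eq:Dminors} and Lemma~\ref{lem:tri}(a). Conversely, let $J$ be in the set, with leading principal minors $\delta_i$. These are positive for $i<r$, and the only possible preimage is $a_i=\delta_i/\delta_{i-1}$, $b_i=J_{i,i+1}/a_i$. The recurrence $\delta_i=J_{ii}\delta_{i-1}-J_{i-1,i}\delta_{i-2}$ then says that $J_{ii}=a_i+b_{i-1}$.
\end{proof}

\section{Factorizations}\label{sec:fact}
\subsection{The \texorpdfstring{$k=n-1$}{k=n-1} Case}

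We continue to write $m\geq3$ for the size, since the results will be used with both $m=n$ and $m=n-1$. Let $\cU$ be the monoid generated by $e_1,\dots,e_{m-2}$, and $\cL$ the monoid generated by $f_2,\dots,f_{m-1}$.

\begin{theorem}\label{thm:product}
Multiplication $\cU\times\cL\times\cJ\to\cS$ is a homeomorphism. The matrices $ULJ$ and $J$ have the same determinant and the same values of $p$ and $q$.
\end{theorem}
\begin{proof}
Any $g\in\cU\cL$ has determinant $1$, and its first and last columns are those of $I$. Hence, for $R=[1,m-1]$ or $R=[2,m]$, any matrix $M$ and any column set $S$,
\begin{equation}\label{eq:rows}
(gM)_{R,S}=g_RM_{R,S}\quad\text{and}\quad|g_R|=1.
\end{equation}
So left multiplication by $g$ preserves $p$, $q$, $|M^\NE|$ and $|M^\SW|$. In particular $\cU\cL\cJ\subset\cS$. Also $gZ=Z$, where $Z=E_{11}+E_{mm}$.

\emph{Existence.} Let $M\in\cS$ and $t>0$. In a submatrix, the positions $(1,1)$ and $(m,m)$ can occur only as the first and last diagonal positions. So each minor of $M+tZ$ is a sum of minors of $M$ of no larger order, multiplied by powers of $t$. In particular,
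\[
|M+tZ|=|M|+\bigl(p(M)+q(M)\bigr)t+|M_{[2,m-1]}|\,t^2.
\]
By \eqref{eq:corners}, the coefficients of $t$ and $t^2$ are not both zero. Thus $M+tZ$ is invertible and TNN for large $t$, and lies in some $U(u)L(v)H$.

Choose a reduced word for $u$ that is a word in $1,\dots,m-2$ followed by an initial segment of $(m-1)\cdots(2)(1)$. Choose one for $v$ that is a word in $2,\dots,m-1$ followed by an initial segment of $(1)(2)\cdots(m-1)$. (The segments are the usual minimal coset representatives.) The two segments give an upper and a lower bidiagonal matrix. Shuffling them to the end, we get from Theorem~\ref{thm:classical}(c)
\[
M+tZ=UL\tilde J,\qquad U\in\cU,\quad L\in\cL,\quad \tilde J\text{ tridiagonal, invertible and TNN}.
\]
Put $J=\tilde J-tZ$. Since $ULZ=Z$, we have $M=ULJ$. By \eqref{eq:rows}, $J$ is strict and $p(J),q(J)\geq0$. The block $J_{[2,m-1]}=\tilde J_{[2,m-1]}$ has positive principal minors, so $J\in\cJ$ by Lemma~\ref{lem:tri}(b).

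\emph{Uniqueness and continuity.} If $M=ULJ$, then \eqref{eq:rows} gives
\begin{equation}\label{eq:gauss}
M^\NE=U_{[1,m-1]}(LJ)^\NE,\qquad (U^{-1}M)^\SW=L_{[2,m]}J^\SW.
\end{equation}
Here $(LJ)^\NE$ is lower triangular and $J^\SW$ is upper triangular. These are Gauss decompositions of invertible matrices, whose factors are unique and vary continuously. The first determines $U$, the second $L$, and then $J=(UL)^{-1}M$.
\end{proof}

It remains to describe $\cJ$. Let $\cJ^-$, $\cJ_p$ and $\cJ_q$ be its subsets where $|J|<0$, $p=0$ and $q=0$ respectively, and put $\cK=\cJ_p\cap\cJ_q$. By \eqref{eq:corners}, $\cJ_p$ and $\cJ_q$ lie in $\cJ^-$.

\begin{lemma}\label{lem:peel}
The following maps are homeomorphisms:
\begin{enumerate}
\item $\R_{\geq0}\times\cJ_p\to\cJ^-$, \ $(t,J)\mapsto e_{m-1}(t)J$;
\item $\R_{\geq0}\times\cJ_q\to\cJ^-$, \ $(t,J)\mapsto f_1(t)J$;
\item $\R_{\geq0}\times\cJ_q\to\cJ$, \ $(t,J)\mapsto J+tE_{mm}$.
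\end{enumerate}
In (a), $q$ is unchanged and $p$ becomes a positive multiple of $t$. In (b) and (c) the roles of $p$ and $q$ are exchanged. The maps (a) and (c) preserve the subdiagonal.
\end{lemma}
\begin{proof}
For $J\in\cJ$ and any real $t$, left multiplication by $e_{m-1}(t)$ alters only the last two entries of row $m-1$. It fixes $q$ and the determinant, and adds $tc$ to $p$, where $c=J_{m,m-1}|J_{[1,m-2]}|>0$. So (a) maps into $\cJ^-$, and the only possible preimage of $J\in\cJ^-$ is $t=p(J)/c$, $J'=e_{m-1}(-t)J$. We check that $J'\in\cJ$. Expansion along the last column gives $0>|J'|=-cJ'_{m-1,m}$, so $J'$ is strict. Two applications of Lemma~\ref{lem:tri}(a) show that $J'_{[1,m-1]}$ is semidefinite and then that $J'_{[2,m-1]}$ is definite. Now apply Lemma~\ref{lem:tri}(b).

Reversing the order of the rows and of the columns turns (a) into (b). Part (c) follows from Lemma~\ref{lem:tri}(b), because adding $tE_{mm}$ fixes $J_{[1,m-1]}$ and adds $t|J_{[2,m-1]}|$ to $q$.
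\end{proof}

Theorem~\ref{thm:product} and Lemmas~\ref{lem:negative} and~\ref{lem:peel}(a),(b) combine as follows.

\begin{corollary}\label{cor:K}
The map $(U,L,s,t,K)\mapsto ULf_1(s)e_{m-1}(t)K$ is a homeomorphism from $\cU\times\cL\times\R_{\geq0}^2\times\cK$ onto the set of $(m-1)$-nonnegative matrices with negative determinant.
\end{corollary}

By Lemma~\ref{lem:tri}, a strict tridiagonal $K$ lies in $\cK$ exactly when $K_{[1,m-1]}$ is singular and semidefinite and $q(K)=0$. For normalized $K$ we have $q(K)=K_{mm}|K_{[2,m-1]}|-K_{m-1,m}|K_{[2,m-2]}|$. So by Lemma~\ref{lem:D} and \eqref{eq:Dminors}, the normalized members of $\cK$ are parametrized homeomorphically by $2m-3$ positive numbers, through
\begin{gather*}
K_{[1,m-1]}=D(a_1,\dots,a_{m-2};\,b_1,\dots,b_{m-2}),\\
K_{m-1,m}=b_1\cdots b_{m-1},\qquad K_{mm}=b_{m-1}|K_{[2,m-2]}|.
\end{gather*}
These are exactly the generators $K(\vec a,\vec b)$ of \cite{CKST}.

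In words, we let the letter $K$ stand for $\operatorname{diag}(1,t_2,\dots,t_m)K(\vec a,\vec b)$ with $t_i>0$, which parametrizes all of $\cK$ homeomorphically. To a word without $K$ we append a factor in $H$. Diagonal matrices then need no letters: they pass through Chevalley generators by rescaling parameters, and $H\cK H=\cK$. Let $V(A)$ be the image of the product map of the word $A$.

\begin{proposition}\label{prop:relK}
In each of the following relations, the product maps of the two sides are homeomorphisms onto the same set. Here $1\leq i\leq m-2$.
\begin{equation}\label{eq:relK}
(i)K=K(i+1),\quad(\overline{i+1})K=K(\bar i),\quad(m-1)K=K(\overline{m-1}),\quad(\bar1)K=K(1).
\end{equation}
\end{proposition}
\begin{proof}
Transposition and reflection in the antidiagonal both reverse products and preserve $\cK$. The first exchanges $e_i$ with $f_i$, and the second exchanges $e_i$ with $e_{m-i}$. The left sides give homeomorphisms by Corollary~\ref{cor:K}, and the right sides by transposition. The sets $V((m-1)K)=\cJ_q\setminus\cK$ and $V((\bar1)K)=\cJ_p\setminus\cK$ are stable under transposition, which proves the last two relations.

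A matrix $M\in V(K(i+1))$ has $|M|<0$ and $p=q=0$, so $M=ULK'$ with $K'\in\cK$. All factors have nonnegative entries. A generator $e_j$ in $U$ therefore forces $M_{j,j+2}>0$, and a generator $f_j$ in $L$ forces $M_{j+1,j-1}>0$. But $M$ has exactly one nonzero entry off the three central diagonals, at $(i,i+2)$. Hence $M\in V((i)K)$. Reflection in the antidiagonal gives the reverse inclusions, and transposition gives the second relation.
\end{proof}

\subsection{The \texorpdfstring{$k=n-2$}{k=n-2} Case}

Let $n\geq4$ and $m=n-1$, and let $\cN$ be the semigroup of $(n-2)$-nonnegative upper unitriangular $n\times n$ matrices. The map $X\mapsto X^\NE$ identifies upper unitriangular $n\times n$ matrices with normalized $m\times m$ matrices. For $1\leq i\leq m-1$,
\begin{equation}\label{eq:dict}
\begin{aligned}
(e_i(t)X)^\NE&=e_i(t)X^\NE,&\qquad(e_{n-1}(t)X)^\NE&=X^\NE+tE_{mm},\\
(Xe_{i+1}(t))^\NE&=X^\NE e_i(t),&(Xe_1(t))^\NE&=X^\NE+tE_{11}.
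\end{aligned}
\end{equation}
Expanding along the first column and last row of $X$ shows that each minor of $X$ is $0$, $1$, or a minor of $X^\NE$ of no larger order. So $X$ is $k$-nonnegative if and only if $X^\NE$ is.

Let $\cN^\circ$ be the set of $X$ with $X^\NE\in\cS$. This is the open subset of $\cN$ where $|X_{[1,n-2],[3,n]}|>0$. By Lemma~\ref{lem:negative}, it contains the set $\cN^-$ of non-TNN members of $\cN$. The generators $T(\vec a,\vec b)$ of \cite{CKST} are given by $T(\vec a,\vec b)^\NE=K(\vec a,\vec b)$, and we write $\cT$ for the set of them. We regard $\cU$ as the monoid of $n\times n$ matrices generated by $e_1,\dots,e_{n-3}$.

\begin{corollary}\label{cor:T}
The maps sending $(U,s,t,T)$ to
\[
Ue_{n-2}(s)e_{n-1}(t)T\qquad\text{and}\qquad Ue_{n-1}(t)e_{n-2}(s)T
\]
are homeomorphisms from $\cU\times\R_{\geq0}^2\times\cT$ onto $\cN^-$ and onto $\cN^\circ$, respectively.
\end{corollary}
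\begin{proof}
If $M=ULJ\in\cS$ is normalized, then so is $U^{-1}M$, and \eqref{eq:gauss} forces $L=I$. Thus Theorem~\ref{thm:product} restricts to a homeomorphism $(U,J)\mapsto UJ$, with $J$ and $UJ$ normalized. Now decompose $J$ by Lemma~\ref{lem:peel}: use (a) and then (c) for the first map, and (c) and then (a) for the second.
\end{proof}

For a word $A$ in $1,\dots,n-1,T$, let $W(A)$ be the image of its product map. Put
\[
\beta=(n-2)\cdots(1)\;(n-1)\cdots(2),\qquad\alpha=\beta\,(1).
\]
The two descending runs of $\beta$ give bidiagonal matrices, so its product map $x_\beta$ satisfies
\begin{equation}\label{eq:beta}
x_\beta(a,b)=\Bigl(I+\sum_{i=1}^{n-2}a_iE_{i,i+1}\Bigr)\Bigl(I+\sum_{i=1}^{n-2}b_iE_{i+1,i+2}\Bigr),\qquad x_\beta(a,b)^\NE=D(a,b).
\end{equation}
This map is injective on positive parameters, so $\beta$ is reduced.

\begin{proposition}\label{prop:relT}
In each of the relations
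\begin{equation}\label{eq:relT}
(i)T=T(i+2)\ \ (1\leq i\leq n-3),\qquad(n-2)T=T(1),\qquad(n-1)T=T(2),
\end{equation}
the product maps of the two sides are homeomorphisms onto the same set. Moreover,
\begin{gather}
W((n-1)(n-2)T)=W((n-2)(n-1)T)\sqcup W(\beta)\sqcup W(\alpha),\label{eq:split}\\
W((n-2)(n-1)(n-2)T)=W((n-1)(n-2)T).\label{eq:absorb}
\end{gather}
\end{proposition}
\begin{proof}
The maps are homeomorphisms by Corollary~\ref{cor:T} and reflection in the antidiagonal. By \eqref{eq:dict}, the first relation is $(i)K=K(i+1)$ restricted to normalized matrices. Both sides of the third correspond to the normalized members of $\cJ_p\setminus\cK=V(K(1))$. The second is the reflection of the third.

By Lemma~\ref{lem:peel}, the left side of \eqref{eq:split} corresponds to the normalized $J\in\cJ$ with $p,q>0$, and those with $|J|<0$ give $W((n-2)(n-1)T)$. Those with $|J|\geq0$ are exactly the matrices $D(a,b)+tE_{11}$ with $a,b$ positive and $t\geq0$, by Lemmas~\ref{lem:tri} and~\ref{lem:D} with $t=|J|/q(J)$. They give $W(\beta)$ for $t=0$ and $W(\alpha)$ for $t>0$. Finally, all three words on the right of \eqref{eq:split} begin with $n-2$, which gives \eqref{eq:absorb}.
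\end{proof}

\section{Bruhat Cells}\label{sec:cells}

Corollaries~\ref{cor:K} and~\ref{cor:T} show that no matrix needs more than one new generator. As in \cite{CKST}, all words from now on contain at most one $K$ or $T$. The \emph{length} $\ell$ counts $1$ for a Chevalley letter, $2n-3$ for $K$ and $2n-5$ for $T$. Two words are \emph{equivalent}, written $\sim$, if they are connected by classical moves and the relations \eqref{eq:relK}, \eqref{eq:relT} and \eqref{eq:absorb}. A word is \emph{reduced} if no equivalent word is shorter.

\subsection{Cells of \texorpdfstring{$(n-1)$}{(n-1)}-nonnegative matrices}

Let $m=n\geq3$. The \emph{standard words} are $u\bar v$ for $u,v\in S_n$, and $u\bar v\gamma$ for
\[
u\in\langle s_1,\dots,s_{n-2}\rangle,\quad v\in\langle s_2,\dots,s_{n-1}\rangle,\quad\gamma\in\{K,\ (\bar1)K,\ (n-1)K,\ (\bar1)(n-1)K\}.
\]
A \emph{subword} is obtained by deleting Chevalley letters. We write $A\leq B$ if $A$ is equivalent to a subword of $B$.

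\begin{theorem}[cf.\ Theorems 4.2.1--4.2.3 and 4.2.6 of \cite{CKST}]\label{thm:mainK}\hfill
\begin{enumerate}
\item The cells $V(A)$ of the standard words partition the semigroup of invertible $(n-1)$-nonnegative matrices. In particular, it is generated by $H$, the Chevalley generators and the matrices $K(\vec a,\vec b)$.
\item Every word is equivalent to exactly one standard word. So the cells of two words are equal if the words are equivalent, and disjoint otherwise.
\item The product map of a reduced word is a homeomorphism from an open orthant onto its cell.
\item For standard $B$, the closure of $V(B)$ in $GL_n(\R)$ is $\bigcup_{A\leq B}V(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The sign of the determinant splits the semigroup into two subsets that are closed in $GL_n(\R)$. The positive one is described by Theorem~\ref{thm:classical}(c). Corollary~\ref{cor:K} identifies the negative one with $\cU\times\cL\times\R_{\geq0}^2\times\cK$, and identifies $V(u\bar v\gamma)$ with
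\[
U(u)\times L(v)\times F_\gamma\times\cK,
\]
where $F_\gamma$ runs over the four relatively open faces of the quadrant. The closure of a product is the product of the closures. So Theorem~\ref{thm:classical}(b) gives (a), (d), and (c) for standard words.

For (b), the relations \eqref{eq:relK} let $K$ slide past any letter in either direction. Slide it to the right end. To the left of $K$, the letters $n-1$ and $\bar1$ commute with all Chevalley letters. This is a classical move except for two pairs, and for those we slide $K$ next to the pair, use
\begin{gather*}
(n-1)(n-2)K\sim K(\overline{n-1})(n-1)\sim K(n-1)(\overline{n-1})\sim(n-2)(n-1)K,\\
(\bar1)(\bar2)K\sim K(1)(\bar1)\sim K(\bar1)(1)\sim(\bar2)(\bar1)K,
\end{gather*}
and slide it back. So we can collect these two letters next to $K$, and classical moves then make the word standard. Words without $K$ need only classical moves. Uniqueness follows from (a).

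This procedure never lengthens a word. On a reduced word it therefore uses only moves that preserve length. Each of these is a homeomorphic change of parameters, which proves (c).
\end{proof}

\subsection{Cells of \texorpdfstring{$(n-2)$}{(n-2)}-nonnegative unitriangular matrices}

Let $n\geq4$ and $m=n-1$. The new feature is that $\cT$ is not closed, so we begin by finding its closure. For unitriangular $X$ with nonnegative entries and $s>0$, put
\[
s\cdot X=(s^{j-i}X_{ij})_{i,j},\qquad\|X\|=\sum_{i<j}X_{ij}^{1/(j-i)}.
\]
This scaling is conjugation by an element of $H$. It sends $e_i(t)$ to $e_i(st)$, and $\|s\cdot X\|=s\|X\|$. Thus $\cN$ is the open cone over the \emph{link of the identity} $\{X\in\cN:\|X\|=1\}$.

\begin{proposition}\label{prop:cone}
There are a pointed polyhedral cone $P$ of dimension $2n-5$ and a continuous map $\phi:P\to\cN$, with $\phi(sz)=s\cdot\phi(z)$, that sends the interior of $P$ homeomorphically onto $\cT$ and satisfies
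\[
\phi(\partial P)=\{x_\beta(a,b):\min a=\min b=0\}.
\]
\end{proposition}
\begin{proof}
For $(a,b)\in Q=\R_{\geq0}^{2m-2}$, let $\mu$ and $\nu$ be the least eigenvalues of the blocks $D_{[1,m-1]}$ and $D_{[2,m]}$ of $D=D(a,b)$. These blocks are definite in the interior of $Q$, so $\mu$ and $\nu$ are real, nonnegative and continuous on $Q$. By \eqref{eq:Dminors}, $\mu=0$ exactly when $\min a=0$, and $\nu=0$ exactly when $\min b=0$. On the closed set $\Sigma=\{\mu=\nu\}\subset Q$, define $\phi$ by
\[
\phi(a,b)^\NE=D(a,b)-\mu I.
\]
As $D(sa,sb)$ is conjugate under $H$ to $sD(a,b)$, both $\mu$ and $\nu$ are homogeneous of degree one, and $\phi$ commutes with scaling.

On $\Sigma\cap\partial Q=\{\min a=\min b=0\}$ we have $\phi=x_\beta$. On $\Sigma\setminus\partial Q$, both blocks of $D-\mu I$ are singular and semidefinite, so $\phi(a,b)\in\cT$. Conversely, let $K\in\cK$ be normalized, with least eigenvalue $-\rho$. Then $K+\rho I$ is the only scalar shift of $K$ that is singular and semidefinite. By Lemma~\ref{lem:D} it equals $D(a,b)$ for a unique positive $(a,b)$, which depends continuously on $K$ and has $\mu=\nu=\rho$. So $\phi$ maps $\Sigma\setminus\partial Q$ homeomorphically onto $\cT$.

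It remains to identify $\Sigma$ with a polyhedral cone. Let $\mathbf1=(1,\dots,1)$, let $\pi$ be the quotient map of $\R^{2m-2}$ by the line through $(\mathbf1,-\mathbf1)$, and put $P=\pi(Q)$. The sum of the coordinates factors through $\pi$, so $P$ is pointed and $\pi|_Q$ is proper. The fiber of $\pi|_Q$ through $(a,b)$ is
\[
\{(a+t\mathbf1,\,b-t\mathbf1):-\min a\leq t\leq\min b\}.
\]
The interior of $P$ is the image of the interior of $Q$. So a fiber over $\partial P$ is a single point of $\Sigma\cap\partial Q$. Any other fiber is a segment, with $\mu=0<\nu$ at one end and $\nu=0<\mu$ at the other.

We claim that $\mu-\nu$ increases strictly along such a segment. The block $D_{[1,m-1]}$ is a lower bidiagonal matrix with diagonal $a_i$ and subdiagonal $1$, times an upper bidiagonal matrix with diagonal $1$ and superdiagonal $b_i$. Its inverse therefore has $(i,j)$ entry
\[
(-1)^{i+j}\sum_{r=\max(i,j)}^{m-1}\frac{b_i\cdots b_{r-1}}{a_j\cdots a_r}.
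\]
Removing the signs is a conjugation, and leaves a positive matrix with Perron root $1/\mu$. Its entries decrease strictly with $t$, so $\mu$ increases strictly. Reflection in the antidiagonal exchanges $a_i$ with $b_{m-i}$ and $\mu$ with $\nu$, so $\nu$ decreases. This proves the claim.

Each fiber thus meets $\Sigma$ exactly once. So $\pi:\Sigma\to P$ is a proper continuous bijection, hence a homeomorphism, and we use it to transfer $\phi$ to $P$.
\end{proof}

\begin{definition}
A \emph{proper subword of $T$} is obtained from $\beta$ by deleting at least one letter from each of its two descending runs. A \emph{subword} of a word is obtained by deleting Chevalley letters and possibly replacing $T$ by a proper subword. Again $A\leq B$ means that $A$ is equivalent to a subword of $B$.
\end{definition}

There are two lists of standard words. In both, $u$ ranges over $\langle s_1,\dots,s_{n-3}\rangle$.
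\begin{itemize}
\item The \emph{fine} words are all $w\in S_n$, and all $u\lambda$ with $\lambda\in\{T,(n-2)T,(n-1)T,(n-2)(n-1)T\}$.
\item The \emph{coarse} words are all $w\in S_n$ with $w\not\geq\beta$, and all $u\lambda$ with $\lambda\in\{T,(n-2)T,(n-1)T,(n-1)(n-2)T\}$.
\end{itemize}

\begin{theorem}[cf.\ Theorems 4.3.1--4.3.3, 4.3.6 and Corollary 4.3.7 of \cite{CKST}]\label{thm:mainT}\hfill
\begin{enumerate}
\item The fine cells $W(A)$ partition $\cN$, and so do the coarse cells. In particular, the $e_i(t)$ and the $T(\vec a,\vec b)$ generate $\cN$ as a monoid.
\item Every word is equivalent to exactly one word in the union of the two lists. The only overlaps among the cells of these words come from multiplying \eqref{eq:split} on the left by $U(u)$.
\item The product map of a reduced word is a homeomorphism from an open orthant onto its cell.
\item In either partition, $\overline{W(B)}$ is the union of the cells $W(A)$ of that partition with $A\leq B$.
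\item Either partition induces a CW-structure on the link of the identity.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Corollary~\ref{cor:T}, the fine cells $W(u\lambda)$ partition $\cN^-$ and the coarse ones partition $\cN^\circ$. The complement of $\cN^-$ is the union of all $U(w)$. By \eqref{eq:split}, the TNN part of $\cN^\circ$ is the union of the classical cells $W(u\beta)$ and $W(u\alpha)$, each of which is a $U(w)$ with $w\geq\beta$. Conversely, if $w\geq\beta$, then $\overline{U(w)}\supset U(\beta)$. So $U(w)$ meets the open set $\cN^\circ$ and is one of those cells. Hence the $U(w)$ with $w\not\geq\beta$ partition $\cN\setminus\cN^\circ$.

(b), (c) Slide $T$ to the right end by \eqref{eq:relT}. To the left of $T$, the letters $n-2$ and $n-1$ commute with $1,\dots,n-3$. The only pair not covered by a braid move is handled by
\[
(n-2)(n-3)T\sim T(1)(n-1)\sim T(n-1)(1)\sim(n-3)(n-2)T.
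\]
Collect the letters $n-2$ and $n-1$ next to $T$, reduce both groups of letters, and apply \eqref{eq:absorb} if necessary. The result is fine or coarse. Uniqueness and the description of overlaps follow from (a) and \eqref{eq:split}. Part (c) holds for standard words by Corollary~\ref{cor:T} and Theorem~\ref{thm:classical}(b). It extends to all reduced words as before, since no step lengthens the word.

(d), (e) Let $B$ be a nonempty standard word. Let $P_B$ be the product of one closed half-line for each Chevalley letter and a copy of $P$ for $T$, if present. Multiplying the factors $e_i(t)$ and $\phi(z)$ gives a continuous map $\Phi:P_B\to\cN$ that commutes with scaling. By (c) and Proposition~\ref{prop:cone}, it maps the interior homeomorphically onto $W(B)$, and the boundary onto the union of the cells of the proper subwords of $B$. These subwords are shorter than $B$.

The function $\|\Phi(z)\|$ is continuous, homogeneous of degree one, and positive for $z\neq0$. It follows that $\Phi$ is proper. Its image is therefore closed, and so equals $\overline{W(B)}$. It also follows that $\{z:\|\Phi(z)\|=1\}$ projects radially and homeomorphically onto a compact cross-section of the pointed cone $P_B$. So this set is a closed ball of dimension $\ell(B)-1$, and $\Phi$ restricts on it to a characteristic map for the part of $W(B)$ in the link.

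To finish both (d) and (e), we check that the cell of each subword of $B$ belongs to the same partition as $W(B)$. This is clear from the lists, unless $B=u\lambda$ is coarse and $T$ has been replaced. In that case the subword gives a classical cell, and we need it to lie outside $\cN^\circ$. Its elements have the form $X=Ue_{n-1}(t)e_{n-2}(s)\phi(z)$ with $z\in\partial P$. Approach $z$ from the interior of $P$. If $X$ were in $\cN^\circ$, continuity of the inverse map in Corollary~\ref{cor:T} would give $\phi(z)\in\cT$. This is impossible, since $\phi(z)$ is TNN.
\end{proof}

This completes the proof of the main result. To compare our subwords with those of \cite{CKST}, let $C_{i,j}$ be the subword of $\beta$ obtained by setting $a_i=b_j=0$ in \eqref{eq:beta}.

\begin{remark}\label{rem:missing}
In \cite[Lemma 4.3.4]{CKST}, the boundary of $\cT$ is found by setting parameters of $T(\vec a,\vec b)$ to zero. This produces the words $C_{n-2,j}$ and $C_{i,i}$, but it overlooks limits in which $b_{n-2}\to\infty$. For $n=5$, take $\vec a=(1,\varepsilon)$ and $\vec b=(\varepsilon,1,1/\varepsilon)$. As $\varepsilon\to0$,
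\[
T(\vec a,\vec b)=\begin{bmatrix}1&1&\varepsilon&0&0\\&1&2\varepsilon&\varepsilon&0\\&&1&1&1\\&&&1&2\\&&&&1\end{bmatrix}\longrightarrow e_3(\tfrac12)\,e_1(1)\,e_4(2)\,e_3(\tfrac12).
\]
The limit lies in the cell of the reduced word $C_{2,1}=3143$. The words listed in \cite{CKST} are $2143$, $2142$, $2132$, $3243$ and $3142$. Each has four letters and contains a $2$, so $3143$ lies below none of them.
\end{remark}

Since the poset has changed, we check that it is still graded, as \cite[Theorem 4.3.10]{CKST} asserts.

\begin{corollary}
The fine and coarse closure posets are graded by $\ell$.
\end{corollary}
\begin{proof}
Given $A<B$, we find $C$ with $A\leq C<B$ and $\ell(C)=\ell(B)-1$, by induction on $\ell(B)$.

If $B=T$, then $A\leq C_{i,j}$ for some $i,j$. If $i<j$, a matrix $D(a,b)$ from the cell of $C_{i,j}$ has a definite block $D_{[i+1,j]}$. The formulas in the proof of Lemma~\ref{lem:D} rewrite this block with $b_i=0$ without affecting other entries, so $C_{i,j}\leq C_{i,i}$. We may thus assume $j\leq i$. Then $D(a,b)$ determines $a_r,b_r$ successively from the top for $r<i$, and from the bottom for $r>j$. So the product map of $C_{i,j}$ is injective, and $C=C_{i,j}$ is reduced of length $2n-6$.

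Otherwise $B=(i)B'$ with $B'$ standard. If $A\leq B'$, take $C=B'$. If not, then $A\sim(i)A'$ with $A'<B'$, and induction gives $A'\leq C'<B'$ with $\ell(C')=\ell(B)-2$. The word $(i)C'$ is either reduced or equivalent to $C'$. This is the exchange property in $S_n$ if $i\leq n-3$ or $C'$ has no $T$, and in the remaining case $C'=T$. Equivalence would give $A\leq C'<B'$, so we can take $C=(i)C'$.
\end{proof}

In \cite[Remark 4.3.11]{CKST}, the closure poset is said not to be Eulerian for $n\geq5$, on the ground that only $C_{1,1}$ lies strictly between $(n-2)\cdots(3)(n-1)\cdots(3)$ and $T$. The omitted cell $C_{2,1}$ lies there too, so this obstruction disappears. We leave open whether the corrected poset is Eulerian, and whether the CW-complex is regular.

\end{document}
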